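\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\uu}{\hat{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dell}{\partial}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

\title[Uniqueness for nonlocal porous medium equations]{An elementary
proof of uniqueness for bounded distributional solutions of nonlocal
equations of porous medium type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35A02, 35B50, 35D30, 35K65, 35R09, 35R11}

\keywords{uniqueness, distributional solutions, porous medium equation,
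fast diffusion, Stefan problem, L\'evy operators, maximum principle,
running maximum}

\begin{abstract}
We give a short proof of the uniqueness theorem of del Teso, Endal and
Jakobsen for bounded distributional solutions of
$\partial_tu-\mathcal{L}^\mu[\varphi(u)]=0$, where $\mu$ is an arbitrary
symmetric L\'evy measure and $\varphi$ is continuous and nondecreasing.
The equation is integrated in time and then tested against the time
derivative of a running maximum. No resolvent, Liouville theorem, Fourier
transform or compactness argument is needed. The proof also shows that
one hypothesis of the original theorem, integrability of the difference
of the two solutions, can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness of bounded distributional solutions of the
Cauchy problem
\begin{align}
\dell_tu-\Levy^\mu[\varphi(u)]&=0
  &&\text{in}\quad Q_T:=\R^N\times(0,T),\label{E}\\
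u(x,0)&=u_0(x) &&\text{on}\quad\R^N.\label{IC}
\end{align}
Here $0<T<\infty$, the function $\varphi$ is continuous and
nondecreasing, and
\begin{equation}\label{deflevy}
\Levy^\mu[\psi](x)=\int_{|z|>0}\big(\psi(x+z)-\psi(x)
-z\cdot D\psi(x)\mathbf{1}_{|z|\leq1}\big)\dd\mu(z)
\end{equation}
for a symmetric L\'evy measure $\mu$. Porous medium, fast diffusion and
Stefan nonlinearities are all allowed. The operator may be a fractional
Laplacian, but it may also be a finite difference operator with no
smoothing effect.

Del Teso, Endal and Jakobsen \cite[Theorem 2.3]{DEJ17a} proved that two
bounded distributional solutions with the same data coincide if their
difference belongs to $L^1(Q_T)$. They follow the method of Brezis and
Crandall \cite{BrCr79} for the Laplacian, which studies
$\int U\,(\varepsilon I-\Levy^\mu)^{-1}U\dd x$ as $\varepsilon\to0^+$,
where $U$ is the difference of the solutions. For general $\mu$ this
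calls for a theory of the resolvent in $L^1$, $L^\infty$ and
$C_{\mathrm b}^\infty$, a Liouville type theorem, and compactness and
Fourier arguments. The note \cite{DEJ17b} adds a local part to the
operator and gives a condensed account of the same method, relying on
\cite{DEJ17a} for much of the linear theory.

We prove the theorem using only mollification and one lemma of calculus,
and we do not need the $L^1$ assumption. The idea is as follows. For two
solutions $u$ and $\uu$, the function
$W=\int_0^t(\varphi(u)-\varphi(\uu))\dd s$ satisfies
\[
\dell_tW=\varphi(u)-\varphi(\uu)\qquad\text{and}\qquad
\Levy^\mu[W]=u-\uu.
\]
So $\Levy^\mu[W]$ is positive wherever $W$ is growing in time, and the
maximum principle suggests that $W\leq0$. One cannot argue at a maximum
point, since these relations hold only almost everywhere, and the link
between their signs is lost under mollification. We therefore replace the
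maximum point by the measure $\dell_tM\dd x\dd t$, where $M$ is the
running maximum in time of a mollified and localized version $V$ of $W$.
This measure lives where $V$ is growing, and $\Levy^\mu[V]$ has
nonpositive integral against it (Lemma \ref{key}). Its density is bounded
uniformly in the mollification parameter, so almost everywhere
information is enough to pass to the limit.

Let us describe the related work and the origin of the ingredients. For
the Laplacian, the $L^1$ assumption is known to be unnecessary; see
\cite{BCP84,GIMP}. Grillo, Muratori and Punzo \cite{GMP20} removed it for
the fractional Laplacian and locally Lipschitz $\varphi$, by means of the
Caffarelli--Silvestre extension, a duality argument and minimal
solutions. The use of the time primitive of $\varphi(u)-\varphi(\uu)$ goes
back to Oleinik, Kalashnikov and Chzhou \cite{OKC58}. It was adapted to
nonlocal equations in \cite{PQRV12,DEJ18}, for solutions of finite
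energy, and the identity in \eqref{energy} below is a discrete form of
that energy computation. Closest in spirit to our argument is the work of
Bianchi, Hua, Setti and Wojciechowski \cite{BHSW26} on weighted graphs.
They prove uniqueness of bounded solutions for continuous nondecreasing
$\varphi$ by applying a maximum principle to a weighted time integral. In
their setting the jump rate at each vertex is finite and the equation
holds pointwise, so the difficulty described above does not arise.
Finally, integrating over the contact set of an envelope that is monotone
in time is an idea from the parabolic Aleksandrov estimate of Krylov and
Tso \cite{Kry76,Tso85}. To our knowledge, Lemma \ref{key} has not been
used for this problem before, and uniqueness without the $L^1$ assumption
is new for general $\mu$ and $\varphi$.

\subsection*{Outline}
Section \ref{sec:main} contains the assumptions and the results. The
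complete proof of the main theorem is in Section \ref{sec:proof}. In
Section \ref{sec:local} we check that it also covers operators with a
local part.

\subsection*{Notation}
We write $r^+=\max\{r,0\}$ and $B_R=\{x\in\R^N:|x|<R\}$. The symbols $D$
and $D^2$ refer to derivatives in $x$, and $C_{\mathrm b}^2(\R^N)$
consists of the $C^2$ functions that are bounded along with their first
and second derivatives. Second differences are denoted by
\[
\Delta_z\psi(x):=\psi(x+z)+\psi(x-z)-2\psi(x).
\]
We fix a standard mollifier $\omega_\delta$ on $\R^N$, and
$f_\delta(\cdot,t):=f(\cdot,t)\ast\omega_\delta$ always means
mollification in $x$ only. Integrals $\iint$ are taken with respect to
$\mathrm{d}x\dd t$.

\section{The main results}\label{sec:main}

The assumptions are those of \cite{DEJ17a}:
\begin{align}
&\varphi\in C(\R)\text{ is nondecreasing};
\tag{$\mathrm{A}_\varphi$}\label{Aphi}\\
&\mu\geq0\text{ is a Radon measure on }\R^N\setminus\{0\},
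\text{ invariant under }z\mapsto-z,
\tag{$\mathrm{A}_\mu$}\label{Amu}\\
&\text{and }\int_{|z|>0}\min\{|z|^2,1\}\dd\mu(z)<\infty.\nonumber
\end{align}
For $f\in L^\infty(Q_T)$, the distribution $\Levy^\mu[f]$ is
$\psi\mapsto\iint_{Q_T}f\,\Levy^\mu[\psi]$. It is well defined by
\eqref{sym} and \eqref{taylor} below.

\begin{definition}
Let $u_0\in L^\infty(\R^N)$. A bounded distributional solution of
\eqref{E} and \eqref{IC} is a function $u\in L^\infty(Q_T)$ that
satisfies \eqref{E} in $\mathcal D'(Q_T)$ and
\[
\esslim_{t\to0^+}\int_{\R^N}u(x,t)\psi(x,t)\dd x
=\int_{\R^N}u_0(x)\psi(x,0)\dd x
\]
for all $\psi\in C_{\mathrm c}^\infty(\R^N\times[0,T))$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{Aphi} and \eqref{Amu}. If $u,\uu\in L^\infty(Q_T)$ satisfy
\begin{equation}\label{eq}
\dell_tu-\Levy^\mu[\varphi(u)]=\dell_t\uu-\Levy^\mu[\varphi(\uu)]
\qquad\text{in}\qquad\mathcal D'(Q_T)
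\end{equation}
and, for all $\psi\in C_{\mathrm c}^\infty(\R^N\times[0,T))$,
\begin{equation}\label{init}
\esslim_{t\to0^+}\int_{\R^N}\big(u(x,t)-\uu(x,t)\big)\psi(x,t)\dd x=0,
\end{equation}
then $u=\uu$ a.e.\ in $Q_T$.
\end{theorem}

This is Theorem 2.3 of \cite{DEJ17a} without the hypothesis
$u-\uu\in L^1(Q_T)$. Any two solutions of the same Cauchy problem satisfy
\eqref{eq} and \eqref{init}, which gives the following.

\begin{corollary}[Uniqueness]\label{cor}
Assume \eqref{Aphi} and \eqref{Amu}. For every $u_0\in L^\infty(\R^N)$,
problem \eqref{E}--\eqref{IC} has at most one bounded distributional
solution.
\end{corollary}

\subsection{Remarks and extensions}

\begin{remark}
Corollary \ref{cor} does not require $u-u_0\in L^1(Q_T)$, so it applies
for instance to periodic data. Since a common source term cancels in
\eqref{eq}, it also holds with a right-hand side in \eqref{E}.
\end{remark}

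The operator may have a local part, as in \cite{DEJ17b}. For
$\sigma_1,\dots,\sigma_P\in\R^N$, let
$L^\sigma[\psi]:=\sum_{i=1}^PD^2\psi\,\sigma_i\cdot\sigma_i$.

\begin{theorem}\label{local}
Theorem \ref{main} and Corollary \ref{cor} remain true when $\Levy^\mu$
is replaced by $L^\sigma+\Levy^\mu$.
\end{theorem}

The case $\mu=0$, $L^\sigma=\Delta$ contains the uniqueness theorem of
\cite{BrCr79} for bounded solutions.

\section{The proof of uniqueness}\label{sec:proof}

\subsection{Preliminary results}

We apply \eqref{deflevy} to functions $\psi\in C_{\mathrm b}^2(\R^N)$.
Averaging the integrand over $\pm z$ gives
\begin{equation}\label{sym}
\Levy^\mu[\psi](x)=\frac12\int_{|z|>0}\Delta_z\psi(x)\dd\mu(z).
\end{equation}
Since $\Delta_z\psi(x)=\int_{-1}^1(1-|s|)D^2\psi(x+sz)z\cdot z\dd s$, we
also have
\begin{equation}\label{taylor}
\|\Delta_z\psi\|_{L^p}\leq
\min\big\{|z|^2\|D^2\psi\|_{L^p},\,4\|\psi\|_{L^p}\big\}
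\qquad\text{for}\qquad p\in\{1,\infty\}.
\end{equation}
Together with \eqref{Amu}, this bound justifies every use of Fubini's
theorem involving $\mu$ below.

\begin{lemma}[Running maximum]\label{key}
Assume \eqref{Amu}. Let $V$ be Lipschitz continuous on $\R^N\times[0,T]$,
with $V(\cdot,t)$ bounded in $C_{\mathrm b}^2(\R^N)$ uniformly in $t$.
Suppose that $V(x,t)\leq0$ whenever $t=0$ or $|x|\geq\rho$, and define
\[
M(x,t):=\max_{0\leq s\leq t}V(x,s)^+.
\]
Then $M$ is Lipschitz continuous, it vanishes whenever $t=0$ or
$|x|\geq\rho$, and
\begin{enumerate}[\rm(a)]
\item $0\leq\dell_tM\leq(\dell_tV)^+$ a.e.\ in $Q_T$;
\smallskip
\item $\displaystyle\iint_{Q_T}\dell_tM\,\Levy^\mu[V]\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $M(x,t)=\max_{0\leq\tau\leq1}V(x,\tau t)^+$ is a maximum of
uniformly Lipschitz functions, hence Lipschitz. By definition it is
nondecreasing in $t$, satisfies $M\geq V$, and vanishes where claimed.

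\smallskip
\noindent(a) Take $(x,t)\in Q_T$ at which $\dell_tM$ and $\dell_tV$
exist. If $M(x,t)>V(x,t)$, then by continuity $M(x,\cdot)$ is constant on
some interval $[t,t+h]$, so $\dell_tM(x,t)=0$. If $M(x,t)=V(x,t)$, then
$(M-V)(x,\cdot)$ has a minimum at $t$, so $\dell_tM(x,t)=\dell_tV(x,t)$.
This proves (a), and it shows that $M=V$ a.e.\ on $\{\dell_tM>0\}$.

\smallskip
\noindent(b) Fix $z\in\R^N$. Since $V\leq M$ everywhere, we have
$\Delta_zV\leq\Delta_zM$ at every point where $M=V$. Hence
$\dell_tM\,\Delta_zV\leq\dell_tM\,\Delta_zM$ a.e. The function
$G(x,t):=M(x+z,t)-M(x,t)$ is Lipschitz, has compact support, and vanishes
at $t=0$. Moreover $\Delta_zM(x,t)=G(x,t)-G(x-z,t)$. A translation in $x$
now gives
\begin{equation}\label{energy}
\begin{split}
\iint_{Q_T}\dell_tM\,\Delta_zV
&\leq\iint_{Q_T}\dell_tM\,\Delta_zM\\
&=-\iint_{Q_T}G\,\dell_tG
=-\frac12\int_{\R^N}G(x,T)^2\dd x\leq0.
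\end{split}
\end{equation}
Integrate with respect to $\frac12\dd\mu(z)$ and use \eqref{sym} to
obtain (b).
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Choose bounded Borel representatives of $u$ and $\uu$, and set
\[
U:=u-\uu,\qquad\Phi:=\varphi(u)-\varphi(\uu),\qquad
W(x,t):=\int_0^t\Phi(x,s)\dd s,\qquad K:=\sup_{Q_T}|\Phi|.
\]
Then $W_\delta(x,t)=\int_0^t\Phi_\delta(x,s)\dd s$. For fixed $\delta>0$,
the function $\Phi_\delta$ is bounded together with each of its
$x$-derivatives. So $W_\delta$ has the regularity required in Lemma
\ref{key}, $|W_\delta|\leq KT$, and $\dell_tW_\delta=\Phi_\delta$ a.e.

\medskip
\noindent\emph{Step 1: The integrated equation.}
Fix $x\in\R^N$ and test \eqref{eq} with
$(y,t)\mapsto\omega_\delta(x-y)\theta(t)$, where
$\theta\in C_{\mathrm c}^\infty((0,T))$. By \eqref{sym} and Fubini's
theorem,
\[
\dell_tU_\delta(x,\cdot)=\Levy^\mu[\Phi_\delta](x,\cdot)
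\qquad\text{in}\qquad\mathcal D'((0,T)).
\]
The right-hand side is bounded, and
$\esslim_{t\to0^+}U_\delta(x,t)=0$ by \eqref{init}. Therefore
$U_\delta(x,t)=\int_0^t\Levy^\mu[\Phi_\delta](x,s)\dd s$ for a.e.\ $t$.
By Fubini's theorem again,
\begin{equation}\label{integrated}
U_\delta=\Levy^\mu[W_\delta]\qquad\text{a.e.\ in}\qquad Q_T.
\end{equation}

\medskip
\noindent\emph{Step 2: Localization.}
Fix $\xi>0$. Since $\varphi$ is nondecreasing and uniformly continuous on
bounded sets, there is $c>0$ such that $U\geq2c$ wherever $\Phi>\xi$.
In other words,
\begin{equation}\label{sign}
(\Phi-\xi)^+(2c-U)^+=0\qquad\text{in}\qquad Q_T.
\end{equation}
Take $\chi\in C_{\mathrm c}^\infty(B_2)$ with $0\leq\chi\leq1$ and
$\chi=1$ on $B_1$, and let $\beta_R(x):=KT\big(1-\chi(x/R)\big)$. By
\eqref{sym}, \eqref{taylor} and dominated convergence,
\[
\|\Levy^\mu[\beta_R]\|_{L^\infty}
\leq C\int_{|z|>0}\min\{R^{-2}|z|^2,1\}\dd\mu(z)\to0
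\qquad\text{as}\qquad R\to\infty.
\]
Fix any $R$ so large that $\|\Levy^\mu[\beta_R]\|_{L^\infty}\leq c$, and
define
\[
V(x,t):=W_\delta(x,t)-\xi t-\beta_R(x).
\]
Then $V$ satisfies the assumptions of Lemma \ref{key} with $\rho=2R$. By
\eqref{integrated},
\begin{equation}\label{V}
\dell_tV=\Phi_\delta-\xi\qquad\text{and}\qquad
\Levy^\mu[V]\geq U_\delta-c\qquad\text{a.e.\ in}\qquad Q_T.
\end{equation}

\medskip
\noindent\emph{Step 3: Testing with the running maximum.}
Let $M$ be the running maximum of $V$. Lemma \ref{key} (b) and \eqref{V}
give $\iint_{Q_T}\dell_tM\,(c-U_\delta)\geq0$. We add
$c\iint_{Q_T}\dell_tM=c\int_{\R^N}M(x,T)\dd x$ to both sides, and then
use Lemma \ref{key} (a):
\begin{equation}\label{estimate}
\begin{split}
c\int_{\R^N}M(x,T)\dd x
&\leq\iint_{Q_T}\dell_tM\,(2c-U_\delta)\\
&\leq\iint_{B_{2R}\times(0,T)}(\Phi_\delta-\xi)^+(2c-U_\delta)^+.
\end{split}
\end{equation}
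As $\delta\to0^+$, we have $\Phi_\delta\to\Phi$ and $U_\delta\to U$ in
$L^2(B_{2R}\times(0,T))$. By \eqref{sign}, the last integral in
\eqref{estimate} tends to zero.

\medskip
\noindent\emph{Step 4: Conclusion.}
Let $t\in[0,T]$. On $B_R$ we have $\beta_R=0$, and hence
$(W_\delta(\cdot,t)-\xi t)^+\leq M(\cdot,T)$. Since
$W_\delta(\cdot,t)\to W(\cdot,t)$ in $L^1(B_R)$, Step 3 shows that
$W(\cdot,t)\leq\xi t$ a.e.\ in $B_R$. Letting first $R\to\infty$ and then
$\xi\to0^+$, we get $W(\cdot,t)\leq0$ a.e.\ in $\R^N$. Exchanging $u$ and
$\uu$ gives the opposite inequality. Thus $W_\delta\equiv0$ for every
$\delta>0$, and $U_\delta=0$ a.e.\ by \eqref{integrated}. Sending
$\delta\to0^+$, we conclude that $U=0$ a.e.\ in $Q_T$.\qed

\section{Operators with a local part}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{local}]
For $V$ as in Lemma \ref{key},
$h^{-2}\sum_{i=1}^P\Delta_{h\sigma_i}V\to L^\sigma[V]$ pointwise as
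$h\to0^+$, and the left-hand side is uniformly bounded by \eqref{taylor}.
By \eqref{energy} with $z=h\sigma_i$ and dominated convergence,
$\iint_{Q_T}\dell_tM\,L^\sigma[V]\leq0$. So Lemma \ref{key} holds for
$L^\sigma+\Levy^\mu$. Step 1 is unchanged, because $L^\sigma$ is formally
self-adjoint and commutes with mollification and with integration in
time. In Step 2 we use in addition that
$\|L^\sigma[\beta_R]\|_{L^\infty}\leq CR^{-2}$. Steps 3 and 4 use no
further property of the operator.
\end{proof}

\end{document}
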